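\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\FM}{{\rm FM}}
\newcommand{\Conj}{{\rm Conj}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\sn}{{\rm sn}}
\newcommand{\id}{{\rm id}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\kx}{{\mathcal X}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\IQ}}
\newcommand{\wh}{\widehat}
\newcommand{\tO}{\widetilde{O}}
\renewcommand{\cong}{\simeq}

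\begin{document}

\title[Conjugation orbits and Fourier--Mukai partners]{Conjugation orbits and Fourier--Mukai partners of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We determine, in every Picard rank, how many Fourier--Mukai partners of a complex projective K3 surface can be conjugate to it under $\Aut(\IC)$. We also construct K3 surfaces with arbitrarily many conjugates, all of them derived equivalent, and K3 surfaces with arbitrarily many Fourier--Mukai partners which form exactly one orbit of $\Aut(\IC/\IQ(\sqrt5))$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 surface. We write $\FM(X)$ for the set of isomorphism classes of its Fourier--Mukai partners, that is, of K3 surfaces whose bounded derived category is $\IC$-linearly equivalent to that of $X$. This set is finite and contains $X$. By the work of Mukai (\cite{Mukai}) and Orlov (\cite{Orlov}), it consists of the K3 surfaces whose transcendental lattice is Hodge isometric to that of $X$.

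A second set of surfaces comes from base change. Every $\sigma\in\Aut(\IC)$ gives a \emph{conjugate} $X^\sigma=X\times_{\IC,\sigma}\IC$. For a subfield $k\subset\IC$, let $\Conj_k(X)$ be the set of isomorphism classes of the $X^\sigma$ with $\sigma\in\Aut(\IC/k)$. We put
\[\Conj(X)=\Conj_\IQ(X),\qquad c(X)=|\FM(X)\cap\Conj(X)|.\]

Sosna (\cite{Sosna}) asked how the two sets are related and proved that $c(X)\geq2$ for some $X$. His example lies over the generic point of a curve in the moduli space of K3 surfaces of degree $12$. Later, Hassett and Tschinkel (\cite{HT}) studied derived equivalence of K3 surfaces over non-closed fields. Laface (\cite{Laface}) and Valloni (\cite{Val1}) computed fields of moduli in the presence of complex multiplication. We are not aware of earlier work which determines the values of $c(X)$, or which places a whole non-trivial orbit $\Conj(X)$ inside $\FM(X)$. We prove the following.

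\medskip

\noindent{\bf Theorem} {\it
\begin{itemize}
\item[(a)] The set of values of $c(X)$ on K3 surfaces of Picard rank $\rho$ is
\[
\begin{cases}
\{1,2,3,4,\dots\}&\text{if }\rho=2,\\
\{1,2,4,8,\dots\}&\text{if }\rho=1\text{ or }3\leq\rho\leq11,\\
\{1\}&\text{if }\rho\geq12.
\end{cases}
\]
\item[(b)] For $1\leq\rho\leq11$ and $r\geq0$ there is a K3 surface $X$ of Picard rank $\rho$ with $\FM(X)\subset\Conj(X)$ and $|\FM(X)|=2^r$.
\item[(c)] For $r\geq1$ there is a K3 surface $X$ with $\Conj(X)\subset\FM(X)$ and $|\Conj(X)|=2^r$. For $r=1$ it can be chosen with $\Conj(X)=\FM(X)$.
\item[(d)] There are K3 surfaces $X$ with $\FM(X)=\Conj_{\IQ(\sqrt5)}(X)$ for which this set is arbitrarily large.
\end{itemize}
In all four parts the examples can be defined over number fields.}

\medskip

\noindent
The case $\rho\geq12$ is Mukai's and is listed for completeness. Parts (a) and (b) come from a finer result: Proposition \ref{action} and Theorem \ref{realise} list all the partitions of $\FM(X)$ into conjugacy classes which occur for a given Picard lattice. We do not know whether $\IQ(\sqrt5)$ can be replaced by $\IQ$ in (d). Over $\IQ$ our non-trivial examples of equality have two elements.

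The proofs rest on a subgroup $G(X)$ of the orthogonal group of the discriminant form, whose orbits are the conjugacy classes in $\FM(X)$. It contains $-1$ and satisfies a condition on determinants. Hilbert's irreducibility theorem shows that there is no other restriction. This gives (a) and (b), but no control of the field of definition. For (c) and (d) we start instead from one surface over $\IQ$, keep its transcendental Hodge structure and change the quadratic form. The Galois representation stays the same while the number of partners grows, and spinor norms tell us how the partners are permuted.

Section 2 collects the lattice theory and Section 3 introduces $G(X)$. Parts (a) and (b) are proved in Section 4, part (c) in Section 5 and part (d) in Section 6. Section 5 also contains an application to Hilbert schemes of points. The surface needed for (d) is constructed in the appendix.

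\section{Lattices and their spinor norms}

Nothing in this section is new. All lattices are even and non-degenerate. For a lattice $L$ we write $L_p=L\otimes\IZ_p$ and $\wh L=L\otimes\wh\IZ$, and $L(c)$ is $L$ with the form multiplied by $c$. The discriminant form is $A_L=L^\vee/L$. An isometry $u\colon\wh L\to\wh L'$ induces $\bar u\colon A_L\to A_{L'}$, and $\tO$ denotes the group of isometries with $\bar u=\id$. We use the following results of Nikulin (\cite[\S1.9, Cor.\ 1.12.3, Thm.\ 1.12.4]{Nikulin}).

\begin{itemize}
\item[(N1)] An even $\IZ_p$-lattice is determined by its rank, determinant and discriminant form. Every isometry of the discriminant form lifts to the lattice.
\item[(N2)] A lattice $L$ of signature $(a,b)$ with $a\leq3$ and $b\leq19$ embeds primitively into the K3 lattice if $a+b\leq11$, or if $A_L$ is generated by fewer than $22-a-b$ elements.
\end{itemize}

For $F=\IQ$ or $\IQ_p$ put $\Gamma_F=\{\pm1\}\times F^*/F^{*2}$. Determinant and spinor norm give a homomorphism $(\det,\sn)\colon O(L\otimes F)\to\Gamma_F$ which sends the reflection in $v$ to $(-1,v^2/2)$. Rescaling the form by $c$ leaves $\sn(g)$ unchanged if $\det g=1$, and multiplies it by $c$ otherwise. Let $\wh\Gamma$ be the restricted product of the $\Gamma_{\IQ_p}$ with respect to the subgroups $\Gamma_p^0=\{\pm1\}\times\IZ_p^*/\IZ_p^{*2}$. Then
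\[\Gamma:=\wh\Gamma/\Gamma_\IQ=\Big(\prod_p\Gamma_p^0\Big)\Big/\{\pm1\}^2\]
is a profinite group of exponent two.

Let $L'$ be in the genus of $L$ and let $u\colon\wh L\to\wh L'$ be an isometry. Choose an isometry $\psi\colon L'_\IQ\to L_\IQ$ and let $\theta(u)\in\Gamma$ be the class of $(\det,\sn)(\psi u)$. It does not depend on $\psi$, and it is multiplicative in compositions and orthogonal sums. Finally put $\Sigma_p(L)=(\det,\sn)(\tO(L_p))$.

\begin{lem}\label{local}
{\rm(i)} We have $\Sigma_p(L)\subset\Gamma_p^0$, with equality if $L_p$ contains a unimodular sublattice of rank at least two.

{\rm(ii)} Let $p$ be odd, $M$ a unimodular $\IZ_p$-lattice and $u\in\IZ_p^*$. If $L_p=M(p)$, then $\Sigma_p(L)$ is trivial. If $L_p=\langle2u\rangle\oplus M(p)$, then it is generated by $(-1,u)$.
\end{lem}

\begin{proof}
(i) An element of $\tO(L_p)$, extended by the identity on $L_p(-1)$, preserves an even unimodular overlattice of $L_p\oplus L_p(-1)$. Isometries of even unimodular $\IZ_p$-lattices have unit spinor norm, which gives the inclusion. Such a lattice of rank at least two represents every unit as $v^2/2$, and the reflection in such a $v$ lies in $\tO(L_p)$.

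(ii) The isometries acting trivially on $L_p/pL_p^\vee$ and on $pL_p^\vee/pL_p\cong A_{L_p}$ are unipotent modulo $p$. They form a pro-$p$ group, on which $(\det,\sn)$ is trivial. In the first case this group is $\tO(L_p)$. In the second case $L_p/pL_p^\vee$ is a non-degenerate line, so the group has index two in $\tO(L_p)$. The other coset contains the reflection in the first summand.
\end{proof}

We can therefore form the finite group
\[E(L)=\Big(\prod_p\Gamma_p^0/\Sigma_p(L)\Big)\Big/\{\pm1\}^2,\]
a quotient of $\Gamma$. Let $\kg(L)$ be the set of isomorphism classes of pairs $(L',\delta)$, where $L'$ is in the genus of $L$ and $\delta\colon A_L\to A_{L'}$ is an isometry. The group $O(A_L)$ acts on it from the right by composition, and $-1$ acts trivially. By (N1) every $\delta$ is of the form $\bar u$. The next statement is due to Miranda and Morrison (\cite{MM}).

\begin{prop}\label{MM}
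Let $L$ be indefinite of rank at least three. Then $(L',\bar u)\mapsto\theta(u)$ is a bijection $\kg(L)\to E(L)$. For $g\in O(\wh L)$, the action of $\bar g$ becomes translation by $\theta(g)$.
\end{prop}

\begin{proof}
The map is well defined and equivariant by construction. Under our assumptions, $(\det,\sn)$ maps $O(L_\IQ)$ onto $\Gamma_\IQ$ and the finite adelic orthogonal group onto $\wh\Gamma$ (\cite[91:6, 101:8]{OMeara}). Applying adelic isometries to $L$ proves surjectivity.

Suppose that $(L_1,\bar u_1)$ and $(L_2,\bar u_2)$ have the same image. After changing $u_1$ by an element of $\tO(\wh L)$, there is an isometry $\psi\colon L_{1,\IQ}\to L_{2,\IQ}$ such that $u_2^{-1}\psi u_1$ has trivial determinant and spinor norm at every prime. By strong approximation (\cite[104:4]{OMeara}) we can change $\psi$ so that $u_2^{-1}\psi u_1\in\tO(\wh L)$. Then $\psi$ is an isomorphism of the two pairs.
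\end{proof}

\section{Conjugates of Fourier--Mukai partners}

K3 surfaces are always projective. Their lattices and Picard ranks are taken over $\IC$. We write $H^2(X)=H^2(X,\IZ(1))$, $N=\NS(X)$ and $T=T(X)=N^\perp$. Since $H^2(X)$ is unimodular, $A_N$ and $A_T$ are identified, up to the sign of the form. We call this group $A$. If $\rho=11$, then $T$ and $N(-1)$ have the same rank and determinant, so (N1) gives an isometry
\begin{equation}\label{j}
j\colon\wh T\to\wh N(-1)\quad\text{inducing the identity of }A.
\end{equation}

Let $\mu(X)$ be the finite group of Hodge isometries of $T$. A partner $Y$ together with a Hodge isometry $f\colon T\to T(Y)$ defines the element $(\NS(Y),\bar f)$ of $\kg(N)$. By \cite[Thm.\ 2.3]{HLOY} this gives a bijection
\begin{equation}\label{count}
\FM(X)=\kg(N)/\mu(X).
\end{equation}

By comparison with \'etale cohomology, $\sigma\in\Aut(\IC)$ induces an isometry
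\[\sigma_*\colon H^2(X)\otimes\wh\IZ\to H^2(X^\sigma)\otimes\wh\IZ.\]
It maps $\NS(X)$ onto $\NS(X^\sigma)$, and hence $\wh T(X)$ onto $\wh T(X^\sigma)$. We will use the theorem that Hodge classes on products of K3 surfaces and abelian varieties are absolute Hodge (\cite[I, Thm.\ 2.11 and II, \S6]{DMOS}, \cite[\S7]{Andre}), in the following form.

\begin{itemize}
\item[(AH)] Let $\xi$ be a rational Hodge class in a tensor construction on the spaces $H^2(\,\cdot\,,\IQ(1))$ of K3 and abelian surfaces. Then $\sigma_*\xi$ is a rational Hodge class, and its de Rham class is the conjugate of that of $\xi$.
\end{itemize}
In particular, if $f\colon T(X)\to T(Y)$ is a morphism of integral Hodge structures, then so is
\[f^\sigma=\sigma_*f\sigma_*^{-1}\colon T(X^\sigma)\to T(Y^\sigma).\]

Let $\chi\colon\Aut(\IC)\to\wh\IZ^*$ be the cyclotomic character. The next lemma is a version of the reciprocity law for the components of orthogonal Shimura varieties. Bindt (\cite{Bindt}) used these varieties to compute spinor norms of monodromy operators on K3 surfaces. We give a direct proof of the form we need.

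\begin{lem}\label{spin}
The isometry $\sigma_*\colon\wh T(X)\to\wh T(X^\sigma)$ satisfies $\theta(\sigma_*)=(1,\chi(\sigma))$ in $\Gamma$.
\end{lem}

\begin{proof}
Since $\sigma_*$ is integral on divisor classes, we may compute $\theta$ on $T$ or on $H^2$. The result is constant in a projective family over a connected complex variety $B$. Indeed, let $\tau$ be parallel transport along a path from $b$ to $b'$ in $B$, and $\tau'$ parallel transport from $b^\sigma$ to $b'^\sigma$ in $B^\sigma$. Then $\tau'^{-1}\sigma_*\tau\sigma_*^{-1}$ comes from the \'etale fundamental group of $B^\sigma$. It is thus a limit of integral isometries, and $\theta$ is trivial on it.

We may therefore assume that $\rho=20$. Then $T$ is Hodge isometric to the transcendental lattice of an abelian surface $Z$ (\cite{SM}), and by (AH) we may compute $\theta$ on $H^2(Z)$. In oriented bases of $H^1(Z,\IZ)$ and $H^1(Z^\sigma,\IZ)$, the map $\sigma_*$ on $H^1$ is some $g\in GL_4(\wh\IZ)$. On $H^2(Z,\wh\IZ(1))$ it is $\lambda\wedge^2g$, where $\lambda=\chi(\sigma)$ and $\lambda^2\det g=1$. The groups $SL_4(\IQ_p)$ are perfect, so we may replace $g$ by $\diag(\lambda^{-2},1,1,1)$. Then $\lambda\wedge^2g$ acts as $\diag(\lambda^{-1},\lambda)$ on each of three hyperbolic planes. Its determinant is $1$ and its spinor norm is $\lambda^3$, which is $\lambda$ modulo squares.
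\end{proof}

Now define
\[G(X)=\big\{\overline{\varphi\sigma_*}\;:\;\sigma\in\Aut(\IC),\ \varphi\colon T(X^\sigma)\to T\text{ a Hodge isometry}\big\}\subset O(A).\]
This is a subgroup, because $\varphi\sigma_*\psi\tau_*=\varphi\psi^\sigma(\sigma\tau)_*$. It contains the image of $\mu(X)$, and in particular $-1$. Let $O^\pm(A)\subset O(A)$ be the image of the group of those $g\in O(\wh T)$ whose determinant is the same sign at all primes.

\begin{prop}\label{action}
{\rm(i)} We have $G(X)\subset O^\pm(A)$.

{\rm(ii)} Let $Y\in\FM(X)$ be represented by $e\in\kg(N)$. Then $Y^\sigma\in\FM(X)$ if and only if there is a Hodge isometry $\varphi\colon T(X^\sigma)\to T$. In this case $Y^\sigma$ is represented by $e\bar g^{-1}$, where $g=\varphi\sigma_*$.

Hence two partners of $X$ are conjugate if and only if their representatives lie in the same $G(X)$-orbit.
\end{prop}

\begin{proof}
Part (i) follows from Lemma \ref{spin}. For (ii), write $e=(\NS(Y),\bar f)$. The Hodge isometry $f^\sigma\colon T(X^\sigma)\to T(Y^\sigma)$ gives the first claim. The second follows from $f^\sigma\varphi^{-1}=\sigma_*fg^{-1}$, because $\sigma_*$ identifies $\NS(Y)$ with $\NS(Y^\sigma)$.
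\end{proof}

\begin{cor}\label{power}
If $\rho\neq2$, then $c(X)$ is a power of two.
\end{cor}

\begin{proof}
The set $\kg(N)$ is an elementary abelian $2$-group on which $O(A)$ acts by translations. For $\rho\geq3$ this is Proposition \ref{MM}. For $N=\langle2d\rangle$ we have $\kg(N)=O(A)/\{\pm1\}$, and $O(A)$ consists of square roots of $1$ in $\IZ/2d$. By \eqref{count} and Proposition \ref{action}, $c(X)$ is the index of the image of $\mu(X)$ in the image of $G(X)$ in this group.
\end{proof}

\section{A point of the moduli space with given stabiliser}

We want to show that Proposition \ref{action}(i) and $-1\in G(X)$ are the only restrictions on $G(X)$. Fix a K3 surface $X_0$ of Picard rank $\rho\leq19$, with lattices $N$ and $T$, and an ample class $h\in N$.

Let $\km$ be the coarse moduli space over $\IQ$ of pairs $(X,\iota)$, where $\iota\colon N\to\NS(X)$ is a primitive embedding and $\iota(h)$ is ample. A complex point defines a pair $(T',\delta)\in\kg(T)$ with $T'=\iota(N)^\perp$, and a point in the period domain
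\[\Omega(T')=\{[\omega]\in\mathbb P(T'_\IC):(\omega,\omega)=0,\ (\omega,\bar\omega)>0\}.\]
The period map identifies $\km_\IC$ with a dense Zariski open subset of the normal variety
\[\kp=\coprod_{e=(T',\delta)\in\kg(T)}\kp_e,\qquad\kp_e=\tO(T')\backslash\Omega(T'),\]
which has dimension $m=20-\rho\geq 1$. See \cite{AE}, \cite{BBV} and \cite[\S2]{Val2} for these standard facts.

The group $O(A)$ acts on $\kp$ by changing $\delta$. This action is induced by isometries of lattices, so it is algebraic by the theorem of Baily and Borel. For $\rho=1$ it gives the Mukai involutions used in \cite{Sosna}.

\begin{prop}\label{V}
There is a smooth connected $\IQ$-variety $V$, open in $\km$, such that $V_\IC$ meets $\kp_{(T,\id)}$ and $O^\pm(A)/\{\pm1\}$ acts faithfully on $V$ over $\IQ$. If $(X,\iota)$ lies over a closed point $v\in V$ and $\iota$ is bijective, then $G(X)$ is the stabiliser of $v$ in $O^\pm(A)$.
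\end{prop}

\begin{proof}
The complex points with $\iota$ bijective form a Zariski dense subset of $\kp$ which is stable under $O(A)$ and $\Aut(\IC)$. On this subset $\sigma$ acts by
\begin{equation}\label{sigma}
(T(X),\delta)\mapsto(T(X^\sigma),\bar\sigma_*\delta),
\end{equation}
and by (AH) the two actions commute. The closure of the graph of each element of $O(A)$ is therefore stable under $\Aut(\IC)$. So $O(A)$ acts on $\km$ by birational maps defined over $\IQ$.

Identify $\kg(T)$ with $E(T)$. By \eqref{sigma} and Lemma \ref{spin}, $\sigma$ maps the components of $\kp_e$ to those of $\kp_{e\cdot(1,\chi(\sigma))}$. Complex conjugation interchanges the two components of $\Omega(T')$. Hence the $\kp_e$ with $e$ in the image of $\{1\}\times\wh\IZ^*$ make up one irreducible component of $\km$ over $\IQ$. If $g\in O(\wh T)$ has constant determinant, then $\theta(g)$ lies in this image. Thus $O^\pm(A)$ preserves the component. Let $V$ be a smooth dense open subvariety of it on which this finite group acts regularly. A very general point has no Hodge isometries other than $\pm1$, so the kernel of the action is $\{\pm1\}$.

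Finally let $x=(X,\iota)$. By \eqref{sigma}, an element $a\in O(A)$ lies in $G(X)$ if and only if $xa=x^\sigma$ for some $\sigma$. This says that $xa$ and $x$ lie over the same closed point.
\end{proof}

To keep the Picard rank under control we use a specialisation argument of Terasoma, Serre and Andr\'e (\cite{Terasoma}, \cite[\S10.6]{Serre}, \cite[\S5]{Andre}).

\begin{lem}\label{hilbert}
Let $\kx\to B$ be a projective family of K3 surfaces over a smooth connected $\IQ$-variety, and let $f\colon B\to\IA^m_\IQ$ be dominant and generically finite. Then there is $t\in\IA^m(\IQ)$ such that $f^{-1}(t)$ is a single closed point $b$ with the following property. If $X$ is the fibre at a complex point over $b$, then a subgroup of finite index of the monodromy group of $\kx_\IC\to B_\IC$ acts trivially on $\NS(X)$ and commutes with $\mu(X)$. In particular $X$ has the Picard rank of a very general fibre.
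\end{lem}

\begin{proof}
Let $\Pi$ be the image of the arithmetic fundamental group of $B$ acting on $H^2(\,\cdot\,,\IZ_\ell(1))$ of a fibre. It is a compact $\ell$-adic Lie group, so its Frattini subgroup $\Phi$ is open (\cite[\S10.6]{Serre}). Let $B'\to B$ be the connected cover with group $\Pi/\Phi$. Over a dense open subset of $\IA^m_\IQ$ both $B$ and $B'$ are finite \'etale. By Hilbert's theorem some rational point $t$ of this subset has a connected fibre in $B'$.

Then $f^{-1}(t)$ is a single point $b$. The absolute Galois group of its residue field maps onto $\Pi/\Phi$, and hence onto $\Pi$. So $\Pi$ acts on $\NS(X)$ through a finite group, and by (AH) it normalises the finite group $\mu(X)$. The monodromy group is contained in $\Pi$, which proves the stated property. The last assertion follows from the theorem of the fixed part.
\end{proof}

\begin{thm}\label{realise}
Let $G\subset O^\pm(A)$ be any subgroup containing $-1$. Then there are a K3 surface $X$ defined over $\Qbar$ and an isometry $H^2(X)\cong H^2(X_0)$ under which
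\[\NS(X)=N,\qquad\mu(X)=\{\pm1\},\qquad G(X)=G.\]
\end{thm}

\begin{proof}
Let $f_1$ be a primitive element of the extension $\IQ(V)^G/\IQ(V)^{O^\pm(A)}$. Its stabiliser is $G$. After adding an element of the smaller field, we may assume that $f_1$ is transcendental over $\IQ$. Complete it to a transcendence basis $f=(f_1,\dots,f_m)$ of $\IQ(V)^G$. Now shrink $V$, keeping it stable under $O^\pm(A)$, so that
\begin{itemize}
\item $f$ is a morphism;
\item $f_1\circ a-f_1$ has no zeros for $a\in O^\pm(A)\setminus G$;
\item some connected finite \'etale cover $B\to V$ is the classifying map of a family.
\end{itemize}

Apply Lemma \ref{hilbert} to $B\to V\to\IA^m_\IQ$. The fibre of $V$ over $t$ is a single closed point $v$. It is fixed by $G$ because $f$ is $G$-invariant, and by no other element because of the second condition. Since $V$ is connected, there is a complex point $(X,\iota)$ over $v$ in $\kp_{(T,\id)}$. This gives an isometry $H^2(X)\cong H^2(X_0)$ taking $\iota(N)$ to $N$.

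Each component of $B_\IC$ dominates a component of $\kp$. Hence the monodromy group at $X$ has finite index in $O(T)$. As $T$ has rank at least three, subgroups of finite index of $O(T)$ act absolutely irreducibly on $T_\IQ$. By the lemma, $T$ contains no non-zero divisor class and $\mu(X)$ consists of scalars. Proposition \ref{V} now gives $G(X)=G$.
\end{proof}

\begin{cor}\label{full}
Let $N$ be a lattice of signature $(1,\rho-1)$. Assume that $\rho\leq10$, or that $\rho=11$ and $N$ contains a vector of square $-2$. Then there is a K3 surface $X$ over $\Qbar$ with $\NS(X)\cong N$ and $\FM(X)=\kg(N)$, such that two partners of $X$ are conjugate if and only if their Picard lattices are isometric.
\end{cor}

\begin{proof}
By (N2) and the surjectivity of the period map, $N=\NS(X_0)$ for some $X_0$. Each $\tO(T_p)$ contains a reflection. For $\rho\leq10$ this holds because $T_p$ has a unimodular summand of rank at least $22-2\rho\geq2$, and for $\rho=11$ it follows from \eqref{j}. Together with (N1) this shows that $O^\pm(A)=O(A)$. Take $G=O(A)$, whose orbits on $\kg(N)$ are the isometry classes in the genus of $N$.
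\end{proof}

\begin{proof}[Proof of parts {\rm(a)} and {\rm(b)} of the Theorem]
For (b) it suffices to find $N$ as in Corollary \ref{full} such that $\kg(N)$ is a single $O(A)$-orbit with $2^r$ elements.

If $\rho=1$, take $N=\langle2d\rangle$ with $d$ a product of $r+1$ distinct primes (\cite{Oguiso}).

If $\rho=2$, take $N=U(q)$, where $U$ is the hyperbolic plane and $q>2$ is a prime power. This lattice is unique in its genus. The isotropic elements of order $q$ in $A=(\IZ/q)^2$ lie on the two axes, so $O(A)=(\IZ/q)^*\rtimes\IZ/2$. Since $O(N)=\{\pm1\}\times\IZ/2$, we get
\begin{equation}\label{Uq}
\kg(U(q))=(\IZ/q)^*/\{\pm1\},
\end{equation}
with $(\IZ/q)^*$ acting by translations. Choose $q=2^{r+2}$.

If $3\leq\rho\leq11$, let $n$ be a product of $r$ distinct primes congruent to $1$ modulo $4$, and take
\[N=\langle-2\rangle\oplus U(n)\oplus\langle-2n\rangle^{\oplus(\rho-3)}.\]
By Lemma \ref{local}, $\Sigma_p(N)$ is $\Gamma_p^0$ for $p\nmid n$ and $\{\pm1\}\times\{1\}$ for $p\mid n$. Hence $E(N)=\prod_{p\mid n}\IZ_p^*/\IZ_p^{*2}$ has order $2^r$. The isometry $\diag(u,u^{-1})$ of $U(n)_p$ has spinor norm $u$, so $O(A)$ acts transitively. This proves (b).

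For $\rho\geq12$ we have $\FM(X)=\{X\}$ by \cite[Prop.\ 6.2]{Mukai}. For the other $\rho\neq2$, part (a) follows from (b) and Corollary \ref{power}. Finally let $\rho=2$ and $k\geq1$. Choose a prime $q\equiv1\bmod2k$ and apply Theorem \ref{realise} to $N=U(q)$ and the subgroup $G\subset(\IZ/q)^*$ of order $2k$. Its orbits on \eqref{Uq} have $k$ elements, so $c(X)=k$.
\end{proof}

\begin{remark}
The choice $G=\{\pm1\}$ gives, for every Picard lattice of rank at most $19$, a surface no two of whose partners are conjugate. In Picard rank one this provides the non-conjugate partners expected in \cite[Rem.\ 4.6]{Sosna}, in every degree in which non-trivial partners exist.
\end{remark}

\section{Rescaled transcendental lattices}

Parts (c) and (d) both use the following observation. For surfaces with complex multiplication compare \cite{Laface} and \cite{Val1}.

\begin{lem}\label{twist}
Let $S$ be a K3 surface defined over $\IQ$ and let $\alpha$ be a Hodge endomorphism of $T(S)$. Let $X$ be a K3 surface with an isomorphism of integral Hodge structures $f\colon T(S)\to T(X)$ such that $(fx,fy)=(\alpha x,y)$. If $\alpha^\sigma=\alpha$, then there is a Hodge isometry $\varphi\colon T(X^\sigma)\to T(X)$ with $\varphi\sigma_*=f\sigma_*f^{-1}$. In particular $X^\sigma\in\FM(X)$.
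\end{lem}

\begin{proof}
Since $S^\sigma=S$, (AH) gives an isomorphism $f^\sigma\colon T(S)\to T(X^\sigma)$ of integral Hodge structures. It satisfies $(f^\sigma x,f^\sigma y)=(\alpha^\sigma x,y)=(\alpha x,y)$. Take $\varphi=f(f^\sigma)^{-1}$.
\end{proof}

The surfaces which we obtain from this lemma have finitely many conjugates. They are therefore defined over $\Qbar$: a K3 surface has countably many polarisations, so the corresponding moduli points have countable orbits.

Consider the elliptic surfaces
\[y^2=x^3+a(t)x^2+tb(t)x+t^2c(t),\qquad\deg a\leq2,\quad\deg b\leq3,\quad\deg c=5.\]
These are the Weierstrass equations of the elliptic K3 surfaces with a fibre of type $II^*$ at $t=\infty$ and a reducible fibre at $t=0$. They depend on nine moduli, and the very general one has Picard lattice $U\oplus E_8(-1)\oplus\langle-2\rangle$. The coefficients are free parameters, so Lemma \ref{hilbert} gives a member $S$ defined over $\IQ$ with this Picard lattice. The lattice $T(S)$ has signature $(2,9)$ and determinant $-2$.

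Let $p_1,\dots,p_r$ be distinct primes congruent to $1$ modulo $4$, where $r\geq1$, and let $n$ be their product. By (N2) and the surjectivity of the period map, there is a K3 surface $X$ whose transcendental lattice is Hodge isometric to $T(S)(n)$. The next result proves part (c) of the Theorem.

\begin{thm}\label{eleven}
The surface $X$ has $2^{2r-1}$ Fourier--Mukai partners, and all its conjugates are among them. Moreover $X^\sigma\cong X$ if and only if $\sigma$ is the identity on $\IQ(\sqrt{p_1},\dots,\sqrt{p_r})$. Thus $|\Conj(X)|=2^r$.
\end{thm}

\begin{proof}
Lemma \ref{twist} with $\alpha=n$ shows that $\Conj(X)\subset\FM(X)$. Since $T=T(X)$ has odd rank, $\mu(X)=\{\pm1\}$. Hence $\FM(X)=E(N)$.

By \eqref{j} we have $N_p\cong T(S)_p(-n)$. Lemma \ref{local} shows that $\Sigma_p(N)$ is $\Gamma_p^0$ for $p\nmid n$ and trivial for $p\mid n$. As $-1$ is a square modulo each $p_i$, we find
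\[E(N)=\big(\{\pm1\}^r/\{\pm1\}\big)\times\prod_{i=1}^r\IZ_{p_i}^*/\IZ_{p_i}^{*2}.\]
This group has order $2^{2r-1}$.

Let $g=\varphi\sigma_*\in O(\wh T)$. By Propositions \ref{MM} and \ref{action}, $\sigma$ acts on $E(N)$ as translation by $\theta(jgj^{-1})$. The determinant of $g$ is constant, so changing the sign of the form does not affect its class in $\Gamma$. Lemma \ref{spin} therefore gives $\theta(jgj^{-1})=(1,\chi(\sigma))$. This is trivial in $E(N)$ exactly when $\chi(\sigma)$ is a square modulo every $p_i$, that is, when $\sigma$ fixes every $\sqrt{p_i}$.
\end{proof}

Sosna also obtained derived equivalent conjugate Hilbert schemes, and left open whether they are non-isomorphic (\cite[Thm.\ 4.8, Rem.\ 4.9]{Sosna}). Derived equivalent Hilbert schemes which are not birational were later found in \cite{MMY}. Our surfaces give whole conjugation orbits of this kind.

\begin{cor}
For all $m\geq2$ and $r\geq1$ there is a K3 surface $X$ such that the Hilbert scheme $X^{[m]}$ has exactly $2^r$ conjugates, and these are derived equivalent and pairwise non-birational.
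\end{cor}

\begin{proof}
Take $X$ as above, with all $p_i\equiv1\bmod8(m-1)$. We have $(X^{[m]})^\sigma\cong(X^\sigma)^{[m]}$, and these varieties are derived equivalent by \cite[Prop.\ 8]{Ploog}. It remains to show that $X^\sigma\cong X$ whenever $(X^\sigma)^{[m]}$ is birational to $X^{[m]}$.

A birational map induces a Hodge isometry $H^2(X^\sigma)\oplus\IZ e\to H^2(X)\oplus\IZ e$, where $e^2=2-2m$. Its composition with $\sigma_*\oplus\id$ restricts to elements $g\in O(\wh T)$ and $a\in O(N')$, where $N'=N\oplus\IZ e$. As before, $\sn(jgj^{-1})=c\chi(\sigma)$ for some $c\in\IQ^*$.

Let $p\mid n$. Then $a$ and $jgj^{-1}\oplus\id$ agree on the $p$-part of $A_{N'}$. By Lemma \ref{local}, $\Sigma_p(N')$ is generated by $(-1,1-m)=(-1,1)$. So the two isometries have the same spinor norm at $p$, and the rational number $c'=c\,\sn(a)$ equals $\chi(\sigma)$ in $\IQ_p^*/\IQ_p^{*2}$. In particular $c'$ has even valuation at the primes dividing $n$. It also has even valuation at all primes where $N'$ is unimodular. Up to sign and squares, $c'$ is thus a product of primes dividing $2(m-1)$. By quadratic reciprocity it is a square at every $p_i$. Hence so is $\chi(\sigma)$, and $X^\sigma\cong X$.
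\end{proof}

\section{Real multiplication}

In Theorem \ref{eleven} the conjugates miss the factor of $E(N)$ which comes from determinants. By Lemma \ref{local} this factor disappears when each $N_{p_i}$ has a unimodular summand of rank one. We can arrange this by rescaling only half of $T(S)_{p_i}$, using real multiplication by $K=\IQ(\sqrt5)$. The following is proved in the appendix.

\begin{prop}\label{RM}
There is a K3 surface $S$ over $\IQ$ of Picard rank $8$ such that $K$ acts on $T(S)_\IQ$ by Hodge endomorphisms and $A_{T(S)}$ is generated by six elements.
\end{prop}

Put $W=T(S)$, a lattice of rank $14$. By \cite{Zarhin}, the Hodge endomorphisms of $W_\IQ$ form a totally real or CM field, on which the adjoint is complex conjugation. This field is $K$. Otherwise it would have degree $14$ and hence be CM, and its real subfield of degree $7$ would contain $K$.

We embed $K$ into $\IC$ by its action on $H^0(S_\IC,\Omega^2)$. The de Rham part of (AH) then gives $\alpha^\sigma=\sigma(\alpha)$ for $\alpha\in K$. So $\sigma_*$ is $K$-linear on $\wh W\otimes\IQ$ if $\sigma$ fixes $K$, and semilinear otherwise. The $K$-line $\bigwedge^7_KW_\IQ$ consists of Hodge classes. Hence, again by (AH),
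\begin{equation}\label{detK}
{\det}_K(\sigma_*)\in K^*\subset(K\otimes\wh\IZ)^*\qquad\text{for }\sigma\in\Aut(\IC/K).
\end{equation}

Let $\ko\subset\ko_K$ be the order preserving $W$. Choose an integer $D$ divisible by $10$, by $|A_W|$, by $[\ko_K:\ko]$ and by the primes of bad reduction of a model of $S$. By Hensel's lemma, every element of $1+4D^2\ko_K$ is the square of a unit of $\ko\otimes\IZ_p$ for each $p\mid D$. By Chebotarev's theorem we can find, for any $r\geq 1$, totally positive elements $\pi_1,\dots,\pi_r\in1+4D^2\ko_K$ whose norms $p_1,\dots,p_r$ are distinct primes. Note that $p_i\nmid D$ and $p_i\equiv1\bmod4$.

Put $\alpha=\pi_1\cdots\pi_r$, and let $W(\alpha)$ be the Hodge structure $W$ with the symmetric form $(\alpha x,y)$. It has signature $(2,12)$, and its localisations are as follows.
\begin{itemize}
\item If $p\mid D$, then $W(\alpha)_p\cong W_p$. In particular $W(\alpha)$ is even.
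\item If $p=p_i$, put $\gp=(\pi_i)$ and let $\gp'$ be the conjugate ideal. Then $W_p=W_\gp\oplus W_{\gp'}$ is an orthogonal sum of unimodular $\IZ_p$-lattices of rank $7$. The element $\alpha$ acts as $p$ times a unit on $W_\gp$ and as a unit on $W_{\gp'}$.
\item At all other primes $W(\alpha)$ is unimodular.
\end{itemize}
So $A_{W(\alpha)}$ is generated by seven elements. By (N2) and the surjectivity of the period map, there is a K3 surface $X$ with $T(X)\cong W(\alpha)$. The next result proves part (d) of the Theorem.

\begin{thm}
We have $\FM(X)=\Conj_K(X)$, and this set has $2^{r-1}$ or $2^r$ elements.
\end{thm}

\begin{proof}
Since $K$ is real, $\mu(X)=\{\pm1\}$ and $\FM(X)=E(N)$. The lattice $N$ has rank $8$. If $p$ is not one of the $p_i$, the $p$-part of $A$ is generated by six elements, so $\Sigma_p(N)=\Gamma_p^0$ by Lemma \ref{local}. For $p=p_i$ the $p$-part of $A$ is $(\IZ/p)^7$. The Jordan decomposition and Hensel's lemma then give
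\begin{equation}\label{Np}
N_p\cong\langle2u_i\rangle\oplus W_\gp(-\alpha),\qquad u_i\in\IZ_p^*,
\end{equation}
compatibly with the identification of the discriminant groups. Thus $\Gamma_p^0/\Sigma_p(N)$ has order two. It is generated by the class $\varepsilon_i$ of $(1,\nu)$, where $\nu$ is a non-square unit. The element $(1,-1)$ is trivial in all these quotients. Hence $E(N)$ is generated by $\varepsilon_1,\dots,\varepsilon_r$ and has order $2^{r-1}$ or $2^r$.

Lemma \ref{twist} shows that $\Conj_K(X)\subset\FM(X)$. Together with Proposition \ref{action} it shows that $\sigma\in\Aut(\IC/K)$ acts on $E(N)$ by the translation attached to $\bar\sigma_*\in O(A_{W(\alpha)})$. It remains to realise each $\varepsilon_i$ in this way.

Let $p=p_i$. Choose $\sigma$ whose restriction to $\Qbar$ lies in an inertia group at $p$ and for which $\chi(\sigma)$ is a non-square at $p$. Then $\sigma$ fixes $K$. For $\ell\neq p$, the $\ell$-component of $\chi(\sigma)$ is $1$, and $\sigma_*$ is trivial on $W_\ell$ because $S$ has good reduction at $p$. By \eqref{detK}, $\sigma_*$ therefore has determinant $1$ on both $W_\gp$ and $W_{\gp'}$.

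Lemma \ref{spin}, applied to $S$, gives $\sn(\sigma_*)=c\chi(\sigma)$ on $\wh W$ for some $c\in\IQ^*$. This $c$ is a square in $\IQ_\ell$ for all $\ell\neq p$, and hence a square. So the spinor norm of $\sigma_*$ is a non-square unit on one of $W_\gp$, $W_{\gp'}$, and a square on the other. If $\tau\in\Aut(\IC)$ is non-trivial on $K$, then $\tau_*$ interchanges these two lattices isometrically. Replacing $\sigma$ by $\tau\sigma\tau^{-1}$ if necessary, we may assume that the non-square occurs on $W_\gp$.

As the determinant is $1$, the spinor norm on $W_\gp(-\alpha)$ is the same. By \eqref{Np}, $\bar\sigma_*$ lifts to an isometry of $\wh N$ which is the identity away from $p$ and has invariants $(1,\nu)$ at $p$. Thus $\sigma$ acts by $\varepsilon_i$.
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{RM}. The use of Dickson polynomials to produce real multiplication on K3 surfaces is due to van Geemen and Sch\"utt, who obtain in this way double planes of Picard rank two with real multiplication by $K$ (\cite[Thm.\ 1.1]{vGS}). We impose six nodes on such double planes and determine the resulting Picard rank.

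The polynomial $P(x,q)=x^5-5qx^3+5q^2x$ satisfies
\begin{equation}\label{dickson}
\begin{aligned}
P(v+q/v,q)&=v^5+q^5/v^5,\\
P(x,s^2)-2s^5&=(x-2s)(x^2+sx-s^2)^2.
\end{aligned}
\end{equation}
Take parameters $(t_1,t_2,t_3,s_1,s_2,s_3)$ with the $t_i$ distinct. Let $q(t)$ be the polynomial of degree at most two, and $f(t)$ the monic polynomial of degree six, determined by
\[q(t_i)=s_i^2,\qquad f(t_i)=-2s_i^5,\qquad f'(t_i)=-5s_i^3q'(t_i).\]
Put $F=P(x,q(t))+f(t)$, and let $C\subset\mathbb P^2$ be the sextic with affine equation $F=0$.

If all $s_i$ vanish, then $F=x^5+\prod(t-t_i)^2$, and the only singularities of $C$ are three points of type $A_4$. Let $B\subset\IC^6$ be a small ball around such a parameter.

\begin{lem}\label{sing}
For parameters in $B$, all singular points of $C$ lie on the lines $t=t_i$. There is one point of type $A_4$ on this line if $s_i=0$, and there are two nodes if $s_i\neq0$.
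\end{lem}

\begin{proof}
All singular points are close to the three points of type $A_4$, and $f''(t_i)$ is bounded away from zero. If $s_i=0$, give $x$ and $t-t_i$ the weights $2$ and $5$. Then $F=x^5+\frac12f''(t_i)(t-t_i)^2$ up to terms of higher weight, so we have a point of type $A_4$.

If $s_i\neq0$, let $s(t)$ be the local square root of $q$ with $s(t_i)=s_i$. By \eqref{dickson},
\[F=(x-2s)(x^2+sx-s^2)^2+(f+2s^5).\]
The last term and its derivative vanish at $t_i$. Its second derivative $f''+5s^3q''+\frac{15}2s(q')^2$ does not vanish there if $B$ is small. This gives two nodes.

In both cases these points have total $\delta$-invariant $2=\delta(A_4)$. By semicontinuity there are no others.
\end{proof}

The minimal resolution $S$ of the double plane $w^2=F$ is thus a K3 surface. The line at infinity meets $C$ in one smooth point, with multiplicity six. Its preimage splits into two smooth rational curves. For general parameters these curves and the six exceptional curves span a sublattice
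\begin{equation}\label{sub}
\begin{pmatrix}-2&3\\3&-2\end{pmatrix}\oplus\langle-2\rangle^{\oplus6}\subset\NS(S).
\end{equation}

\begin{lem}\label{dihedral}
If $q\neq0$, then $K$ acts on $T(S)_\IQ$ by Hodge endomorphisms.
\end{lem}

\begin{proof}
We follow \cite{vGS}. The dihedral group of order ten, generated by $\gamma\colon v\mapsto\zeta_5v$ and $\tau\colon v\mapsto q/v$, acts on a smooth projective model $\widetilde S$ of $w^2=v^5+q^5/v^5+f(t)$. By \eqref{dickson}, the quotient by $\tau$ is birational to $S$. The quotient by the whole group is birational to the rational surface $w^2=u+f(t)$. So $T(S)_\IQ$ is the $\tau$-invariant part of the transcendental cohomology of $\widetilde S$, and it contains no non-zero $\gamma$-invariant vector. The operator $e=\gamma+\gamma^{-1}$ commutes with $\tau$ and satisfies $(e-2)(e^2+e-1)=0$. Its eigenvectors with eigenvalue $2$ are $\gamma$-invariant. Hence $e^2+e-1=0$ on $T(S)_\IQ$.
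\end{proof}

\begin{lem}
For very general parameters $S$ has Picard rank $8$.
\end{lem}

\begin{proof}
For $0\leq k\leq3$ let $B_k\subset B$ be given by $s_1=\dots=s_k=0$. Let $d_k$ be the rank of $T(S)$ at a very general point of $B_k$. By \eqref{sub} we have $d_0\leq14$.

On $B_3$ the automorphism $x\mapsto\zeta_5x$ multiplies the two-form by $\zeta_5$, so $4$ divides $d_3$. If $d_3=4$, the period would be a one-dimensional eigenspace of this automorphism and hence constant. By the Torelli theorem the curves $C$ would then be projectively equivalent. But the tangent lines $t=t_i$ at the three singular points meet in a point of $C$, whose tangent is the line at infinity, and the cross-ratio of these four lines varies. Hence $d_3\geq8$.

Next we show that $d_k>d_{k+1}$. Take a disc in $B_k$ which is centred at a very general point of $B_{k+1}$ and contains a very general point of $B_k$. After a finite base change, the double planes have a simultaneous resolution near the centre. The Picard lattice of a very general fibre is then a primitive sublattice of that of the central fibre, and it contains the pullback $h$ of a line. If $d_k=d_{k+1}$, the two lattices would be equal. But by Lemma \ref{sing} their root systems orthogonal to $h$ are $A_4^kA_1^{6-2k}$ and $A_4^{k+1}A_1^{4-2k}$.

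All $d_k$ are even by Lemma \ref{dihedral} and the case $k=3$. Therefore $d_0\geq d_3+6\geq14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{RM}]
Over a dense open subset of $\IA^6_\IQ$ the surfaces $S$ form a smooth projective family in which $C$ has six nodes and $q\neq0$. Lemma \ref{hilbert} gives a member over $\IQ$ of Picard rank $8$, and Lemma \ref{dihedral} applies to it. The first summand of \eqref{sub} is unimodular at all $p\neq5$, and the second is unimodular at $5$. So every $\NS(S)_p$ has a unimodular summand of rank at least two, and the discriminant group is generated by six elements.
\end{proof}

\end{document}
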